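\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\del}{\operatorname{del}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{KMS states on translation invariant spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper determines which bundles of KMS states occur for translation invariant spin chains. For a Banach space of classical potentials containing the H\"older potentials and those of Dyson, the only restrictions are that no fiber is empty and that the fiber over $0$ is a point. Every bundle with these two properties is realized by a dense set of potentials, and all KMS states are translation invariant. At a single temperature, every metrizable Choquet simplex is realized by a translation invariant absolutely summable interaction.
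\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Bratteli, Elliott and Kishimoto, \cite{BEK1}, \cite{BEK2}, that the simplex of KMS states for a flow on a simple unital $C^*$-algebra can depend on the inverse temperature in an essentially arbitrary way. In the terminology of \cite{ET}, the KMS states form a \emph{proper simplex bundle} over $\R$, and every such bundle occurs. With the aid of classification theory the algebra can often be prescribed as well, \cite{ET}, \cite{EST}, \cite{Ne}. The flows in these results are obtained indirectly, and one would like to know how much of the complexity is present in concrete models. Thomsen showed in \cite{Th1} that a good deal of it is present for the gauge action on the $C^*$-algebra of an infinite graph. Later he found, for graph algebras in \cite{Th2} and for UHF algebras in \cite{Th3}, flows whose simplexes are different at all temperatures; see also the earlier work of Kishimoto, \cite{Ki}.

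The KMS condition comes from statistical mechanics, where the basic models are translation invariant lattice systems. The constructions just mentioned do not produce such systems. They use a graph or a Bratteli diagram which is changed from one level to the next, while in a translation invariant system the same law must hold at every site. Moreover, translation invariant phases can only coexist when their free energies are exactly equal, and a prescribed bundle may demand this of infinitely many phases throughout an interval of temperatures. We show in this paper that translation invariance nonetheless imposes no restriction at all, already for a chain of spins with two values.

To describe the models, let $\Sigma$ be a set with $q$ elements, $2\leq q<\infty$, and let $\sigma$ be the shift on $X=\Sigma^{\Z}$, $(\sigma\xi)_i=\xi_{i+1}$. Let $D_j:X\to X$ be the map which deletes the spin at $j$, so that $(D_j\xi)_i=\xi_i$ for $i<j$ and $(D_j\xi)_i=\xi_{i+1}$ for $i\geq j$. A \emph{potential} is a continuous function $\varphi:X\to\R$ which depends only on $\xi_0,\xi_1,\xi_2,\dots$ and satisfies
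$$
\|\varphi\|:=\|\varphi\|_\infty+\sum_{j=1}^{\infty}\del_j(\varphi)<\infty,
\qquad\text{where}\quad \del_j(\varphi)=\|\varphi-\varphi\circ D_j\|_\infty .
$$
The potentials form a Banach space $\B$. It contains all H\"older functions of $\xi_0,\xi_1,\dots$. When $\Sigma=\{\pm1\}$ it also contains the potentials $-\sum_{n\geq1}J_n\xi_0\xi_n$ of Dyson, \cite{Dy}, where $J_n$ is decreasing and summable; for these $\del_j\leq 2J_j$. We consider $C(X)$ as the diagonal of the UHF algebra $\mathfrak A=\bigotimes_{\Z}M_q(\mathbb C)$. A potential defines a flow on $\mathfrak A$ which commutes with the translations, namely
$$
\alpha^{\varphi}_t(a)=\lim_{n\to\infty}e^{itH_n}ae^{-itH_n},\qquad H_n=\sum_{i=-n}^{n}\varphi\circ\sigma^i .
$$

\begin{thm}\label{main}
Let $(S,\pi)$ be a proper simplex bundle. The following are equivalent.
\begin{enumerate}
\item[1)] $\pi(S)=\R$, and $\pi^{-1}(0)$ consists of one point.
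\item[2)] There is a $\varphi\in\B$ such that the KMS bundle of $\alpha^{\varphi}$ is isomorphic to $(S,\pi)$.
\item[3)] The potentials $\varphi$ with this property are dense in $\B$.
\end{enumerate}
Furthermore, for every $\varphi\in\B$ all KMS states for $\alpha^\varphi$ are translation invariant.
\end{thm}

Condition 1) holds for every approximately inner flow on a UHF algebra by \cite{PS}. Hence any KMS bundle which occurs for a quantum spin system with approximately inner dynamics, on any lattice and with or without symmetry, occurs also for a classical translation invariant chain. The theorem describes all KMS states at all temperatures, together with the topology which ties the simplexes together. In particular, the patterns of extremal KMS states found for graphs in \cite{Th1} and for Bratteli diagrams in \cite{Th3} have the following counterparts.

\begin{cor}\label{cor}
Each of the following properties is enjoyed by $\alpha^\varphi$ for a dense set of $\varphi\in\B$.
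\begin{enumerate}
\item[$\bullet$] For a given sequence $I_1,I_2,\dots$ of subsets of $\R\backslash\{0\}$, each an interval or a compact set, the number of extremal $\beta$-KMS states is $1+\#\{i:\ \beta\in I_i\}$ for all $\beta$.
\item[$\bullet$] The simplexes of $\beta$-KMS states and $\beta'$-KMS states are affinely homeomorphic only when $\beta=\beta'$.
\end{enumerate}
\end{cor}

Thus the set of $\beta$ at which several phases coexist can be any $F_\sigma$-subset of $\R\backslash\{0\}$, for example the non-zero rational numbers.

The potentials in $\B$ define translation invariant continuous specifications in the sense of Gibbs theory. In general such a specification need not come from a translation invariant absolutely summable interaction, \cite{BGMMT}, and we do not claim that those constructed for Theorem \ref{main} do. Which bundles occur for absolutely summable interactions is a question we leave open. At one temperature, however, the answer is complete also for them, and even for the much smaller classes that are customary for quantum spin systems.

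\begin{thm}\label{second}
Let $\Delta$ be a non-empty metrizable Choquet simplex and $\Gamma:\N\to[1,\infty[$ a non-decreasing function. There is a translation invariant classical interaction $(\Phi_\Lambda)$ on $X$ such that
$$
\sum_{\Lambda\ni0}\Gamma(\#\Lambda)\|\Phi_\Lambda\|_\infty<\infty,
$$
and such that the simplex of $1$-KMS states for the corresponding flow on $\mathfrak A$ is affinely homeomorphic to $\Delta$. All KMS states for this flow are translation invariant.
\end{thm}

The choice $\Gamma(n)=e^{\lambda n}$ gives the interactions of Theorem 6.2.4 in \cite{BR}.

The closest earlier results concern equilibrium states in the sense of the variational principle. Israel used the Bishop--Phelps theorem to produce summable interactions with many phases at one temperature, \cite{Is}. That method shows that certain phases are present, but does not identify the simplex. Israel and Phelps characterized the faces that occur as the set of equilibrium states of a continuous function, \cite{IP}. Kucherenko and Quas prescribed the pressure of the multiples $\beta\varphi$ of a continuous function $\varphi$ on a half-line $\beta>\alpha>0$, and also the number of ergodic equilibrium states, provided it is an upper semi-continuous function with values in $\{1,\dots,\ell,\infty\}$, \cite{KQ}. A function which is only continuous need not define a flow or a notion of Gibbs measure, and the equilibrium states in \cite{KQ} live on proper subshifts, which Gibbs measures never do. In our setting the KMS states and the equilibrium states coincide, so Theorem \ref{main} also describes all the bundles of equilibrium states that continuous functions on the full shift can have.

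The potential is constructed as an infinite sum of Kac potentials, that is, functions of averages over long windows. The Kac limit goes back to \cite{LP}, and windows of rapidly increasing length were used by Bramson and Kalikow, \cite{BK}, to obtain non-uniqueness for $g$-measures. Each term in the sum creates finitely many curves of almost coexisting phases, which approximate $(S,\pi)$, and at the same time it corrects the errors in the free energies left by the previous term. As in \cite{KQ}, a phase is placed at a given temperature by adjusting its energy to fit its entropy. The main point, established in Proposition \ref{phase}, is that this can be done at all temperatures in a compact set at once by a perturbation which is small in $\B$.

\section{KMS states, Gibbs measures and equilibrium states}

Following \cite{ET}, a \emph{proper simplex bundle} is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$ such that each fiber is a metrizable Choquet simplex or empty, and such that the space $\mathcal A(S,\pi)$ of continuous real functions that are affine on each fiber separates the points of $S$. An isomorphism is a homeomorphism over $\R$ which is affine on the fibers. The \emph{KMS bundle} of a flow on a unital separable $C^*$-algebra is the set of pairs $(\beta,\omega)$, where $\omega$ is a $\beta$-KMS state, with the product topology and the projection to $\R$. It is a proper simplex bundle, \cite{ET}.

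\subsection{Potentials and their flows}

We shall often use that
\begin{equation}\label{rel}
\sigma^i\circ D_j=D_{j-i}\circ\sigma^i,\qquad\text{and}\qquad \varphi\circ D_j=\varphi\circ\sigma\quad\text{for } j\leq0,\ \varphi\in\B .
\end{equation}
A potential is \emph{local} when it depends on finitely many coordinates.

\begin{lemma}\label{dense}
The local potentials are dense in $\B$.
\end{lemma}
\begin{proof}
Fix $a\in\Sigma$ and set $\varphi_n(\xi)=\varphi(\xi_0\cdots\xi_{n-1}aaa\cdots)$. With $\eta=\xi_0\cdots\xi_naaa\cdots$ we have $\varphi_n(\xi)=\varphi(D_n\eta)$ and $\varphi_n(D_j\xi)=\varphi(D_j\eta)$ for $1\leq j<n$. Hence $\del_j(\varphi_n)\leq\del_j(\varphi)+\del_n(\varphi)$ for these $j$, while $\del_j(\varphi_n)=0$ for $j\geq n$. It follows that
$$
\sum_j\del_j(\varphi-\varphi_n)\leq 2\sum_j\min\{\|\varphi-\varphi_n\|_\infty,\del_j(\varphi)\}+n\del_n(\varphi).
$$
The sum on the right tends to $0$ by dominated convergence, and $\liminf_n n\del_n(\varphi)=0$.
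\end{proof}

If $\xi$ and $\eta$ differ only at $j\geq1$ then $D_j\xi=D_j\eta$, and hence $|\varphi(\xi)-\varphi(\eta)|\leq2\del_j(\varphi)$. Therefore, when $\xi$ and $\eta$ agree outside a finite set $\Lambda$, the series
$$
c_\varphi(\xi,\eta)=\sum_{i\in\Z}\left(\varphi(\sigma^i\xi)-\varphi(\sigma^i\eta)\right)
$$
converges absolutely and uniformly, and $|c_\varphi(\xi,\eta)|\leq2\|\varphi\|\,\#\Lambda$. The pairs $(\xi,\eta)$ that differ in finitely many coordinates form a principal \'etale groupoid whose $C^*$-algebra is $\mathfrak A$, and $\alpha^\varphi$ is the flow given by the continuous cocycle $c_\varphi$.

A Borel probability measure $m$ on $X$ is a \emph{$\beta$-Gibbs measure} for $\varphi$ when
\begin{equation}\label{gibbs}
\int f\,dm=\int f(T\xi)\,e^{\beta c_\varphi(\xi,T\xi)}\,dm(\xi)
\end{equation}
for all $f\in C(X)$ and all maps $T:X\to X$ obtained by letting a permutation of $\Sigma^\Lambda$ act on the coordinates in a finite set $\Lambda$. By Proposition II.5.4 in \cite{Re} the $\beta$-KMS states for $\alpha^\varphi$ are the states $m\circ Q$, where $Q:\mathfrak A\to C(X)$ is the canonical conditional expectation and $m$ is a $\beta$-Gibbs measure. We can therefore identify the KMS bundle with the bundle of Gibbs measures.

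\subsection{Equilibrium states}

Let $M$ be the compact convex set of shift invariant Borel probability measures on $X$. The entropy $h:M\to[0,\log q]$ is affine and upper semi-continuous, and it takes the value $\log q$ only at the uniform Bernoulli measure $\mu_0$. For $\varphi\in\B$ set
$$
p_\varphi(\beta)=\max_{\nu\in M}\left(h(\nu)-\beta\nu(\varphi)\right),\qquad
G_\varphi(\beta,\nu)=p_\varphi(\beta)+\beta\nu(\varphi)-h(\nu)\ \geq\ 0 .
$$
We say that $\nu$ is a \emph{$\beta$-equilibrium state} for $\varphi$ when $G_\varphi(\beta,\nu)=0$. Note that $G$ is affine in $\nu$, jointly lower semi-continuous, and that $|G_\varphi(\beta,\nu)-G_\psi(\beta,\nu)|\leq2|\beta|\,\|\varphi-\psi\|_\infty$. We need two classical facts, cf. Theorems 1.22 and 1.28 in \cite{Bo} and Chapters 4 and 5 in \cite{Ru}.
\begin{enumerate}
\item[(E1)] A local potential $\varphi$ has exactly one $\beta$-equilibrium state $\mu^\varphi_\beta$. It is ergodic, and it is a $\beta$-Gibbs measure.
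\item[(E2)] If $\varphi$ and $\psi$ are local and $\mu^\varphi_1=\mu^\psi_1$, then $\nu\mapsto\nu(\varphi-\psi)$ is constant on $M$.
\end{enumerate}
For a local potential we set $E_\varphi(\beta)=\mu^\varphi_\beta(\varphi)$ and $s_\varphi(\beta)=h(\mu_\beta^\varphi)$. By uniqueness $\mu^\varphi_\beta$ is continuous in $\beta$, and $p_\varphi$ is differentiable with $p_\varphi'=-E_\varphi$. We call $\varphi$ \emph{non-degenerate} when $\nu\mapsto\nu(\varphi)$ is not constant on $M$. By (E2) the function $p_\varphi$ is then strictly convex.

Fix local potentials $g_1,g_2,\dots$ which span a dense subspace of $\B$ and satisfy $\sum_i\|g_i\|\leq1$. Set
$$
d(\mu,\nu)=\sum_{i=1}^\infty|\mu(g_i)-\nu(g_i)|,\qquad d_k(\mu,\nu)=\sum_{i=1}^k|\mu(g_i)-\nu(g_i)| .
$$
Then $d\leq 2$ is a metric for the topology of $M$, and $d_k\to d$ uniformly. The next lemma is a standard linearization by minimax, cf. e.g. \cite{BPL}.

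\begin{lemma}\label{minimax}
Let $\varphi$ be a local potential, $\nu_0\in M$, $k\in\N$ and $b,\theta>0$. The function
$$
\nu\mapsto b\left(\nu(\varphi)+\theta d_k(\nu,\nu_0)\right)-h(\nu)
$$
has a unique minimizer in $M$. It is the $b$-equilibrium state of $\varphi+\theta\sum_{i=1}^kt_ig_i$ for some $t\in[-1,1]^k$.
\end{lemma}
\begin{proof}
The function is the maximum over $t\in[-1,1]^k$ of
$$
L(\nu,t)=b\Big(\nu(\varphi)+\theta\sum_{i=1}^k t_i(\nu(g_i)-\nu_0(g_i))\Big)-h(\nu),
$$
which is affine in each variable and lower semi-continuous in $\nu$. By the minimax theorem, \cite{Si}, there is a $t$ such that $\min_\nu L(\nu,t)=\min_\nu\max_{t'}L(\nu,t')$. Every minimizer of the given function therefore minimizes $L(\cdot,t)$, and (E1) applies.
\end{proof}

\subsection{All KMS states are equilibrium states}

The first part of the following proof is the known argument that a symmetry which can be implemented in large volumes at bounded cost in energy is not broken, cf. \cite{BLP} and Chapter 9 in \cite{Ge}. The norm on $\B$ was chosen to make it work.

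\begin{prop}\label{equiv}
Let $\varphi\in\B$ and $\beta\in\R$. The $\beta$-Gibbs measures for $\varphi$ are all shift invariant, and they are exactly the $\beta$-equilibrium states for $\varphi$.
\end{prop}
\begin{proof}
Replacing $\varphi$ by $\beta\varphi$ we may take $\beta=1$.

\emph{Gibbs measures are invariant.} For $\eta\in X$ and $L>|j|$ it follows from (\ref{rel}) that
$$
\sum_{i=-L}^L\varphi(\sigma^i\eta)-\sum_{i=-L}^{L-1}\varphi(\sigma^iD_j\eta)
=\varphi(\sigma^j\eta)+\sum_{i=-L}^{j-1}(\varphi-\varphi\circ D_{j-i})(\sigma^i\eta),
$$
and this has absolute value at most $\|\varphi\|$. Let $T_n$ be the cyclic permutation of coordinates given by $(T_n\xi)_i=\xi_{i+1}$ for $-n\leq i<n$ and $(T_n\xi)_n=\xi_{-n}$, the other coordinates being fixed. Since $D_{-n}\xi=D_nT_n\xi$ we get $|c_\varphi(\xi,T_n\xi)|\leq2\|\varphi\|$. For a cylinder set $C$ we have $T_n^{-1}(C)=\sigma^{-1}(C)$ when $n$ is large, so (\ref{gibbs}) shows that $m\circ\sigma^{-1}\leq e^{2\|\varphi\|}m$ for every Gibbs measure $m$. As $m\circ\sigma^{-1}$ is a Gibbs measure, it equals $m$ when $m$ is extremal. By the Krein--Milman theorem all Gibbs measures are invariant.

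\emph{Gibbs measures are equilibrium states.} For a word $v\in\Sigma^n$, let $[v]$ be the cylinder set it defines on the coordinates $0,\dots,n-1$, let $\overline v\in X$ be its periodic extension, and set $H(v)=\sum_{i=0}^{n-1}\varphi(\sigma^i\overline v)$. By uniform continuity $\sum_{i=0}^{n-1}\varphi\circ\sigma^i=H(v)+o(n)$ on $[v]$, uniformly in $v$. When $\xi\in[v]$ and $\eta\in[v']$ agree outside $\{0,\dots,n-1\}$, the terms in $c_\varphi(\xi,\eta)$ with $i\geq n$ vanish, and those with $i<0$ contribute at most $2\sum_j\min\{j,n\}\del_j(\varphi)=o(n)$. Hence (\ref{gibbs}) gives
$$
m([v])=Z_n^{-1}e^{-H(v)+o(n)},\qquad Z_n=\sum_{v\in\Sigma^n}e^{-H(v)},
$$
uniformly in $v$. Since $\frac1n\log Z_n\to p_\varphi(1)$ by the variational principle, it follows that $h(m)=p_\varphi(1)+m(\varphi)$.

\emph{Equilibrium states are Gibbs measures.} Let $G_\varphi(1,\nu_0)=0$ and choose local potentials $\varphi_n$ with $\|\varphi-\varphi_n\|\leq n^{-2}$. Let $z_n$ be the minimizer of $\nu(\varphi_n)+\frac1nd_n(\nu,\nu_0)-h(\nu)$. Then $\frac1nd_n(z_n,\nu_0)\leq G_{\varphi_n}(1,\nu_0)\leq2n^{-2}$, so $z_n\to\nu_0$. By Lemma \ref{minimax} and (E1), $z_n$ is a Gibbs measure for a potential $\psi_n$ with $\|\psi_n-\varphi_n\|\leq\frac1n$. Since $\psi_n\to\varphi$ in $\B$ we can pass to the limit in (\ref{gibbs}).
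\end{proof}

This proves the last statement in Theorem \ref{main}, as well as the implication 2) $\Rightarrow$ 1). The implication 3) $\Rightarrow$ 2) is trivial, and the next two sections are devoted to 1) $\Rightarrow$ 3).

\section{Kac potentials}

Let $O=(O_1,\dots,O_m)$ be a tuple of local potentials. We write $\nu(O)=(\nu(O_1),\dots,\nu(O_m))$, and $|u|$ denotes the $\ell^1$-norm of $u\in\R^m$. Set $A_\ell f=\frac1\ell\sum_{i=0}^{\ell-1}f\circ\sigma^i$. A continuous function $F:\R^m\to\R$ gives rise to the local potentials
$$
F(A_\ell O)=F(A_\ell O_1,\dots,A_\ell O_m),\qquad \ell\in\N,
$$
which we call \emph{Kac potentials}. Their norms are bounded independently of $\ell$:

\begin{lemma}\label{norm}
If $|F|\leq C$ and $|F(u)-F(u')|\leq L|u-u'|$ on the range of $A_\ell O$, then $\|F(A_\ell O)\|\leq C+2L\sum_i\|O_i\|$.
\end{lemma}
\begin{proof}
Since $\del_j(F(A_\ell O))\leq L\sum_i\del_j(A_\ell O_i)$, it suffices to show that $\sum_j\del_j(A_\ell f)\leq2\|f\|$ for $f\in\B$. By (\ref{rel}),
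$$
\ell\left(A_\ell f-(A_\ell f)\circ D_j\right)=\sum_{0\leq i<\min\{j,\ell\}}(f-f\circ D_{j-i})\circ\sigma^i+R_j,
$$
where $R_j=f\circ\sigma^j-f\circ\sigma^\ell$ for $j<\ell$ and $R_j=0$ otherwise. Summing over $j\geq 1$ gives $\ell\sum_j\del_j(A_\ell f)\leq\ell\sum_j\del_j(f)+2\ell\|f\|_\infty$.
\end{proof}

For large $\ell$ the potential $\varphi+F(A_\ell O)$ is governed by the mean field functional
\begin{equation}\label{mf}
\widehat G(\beta,\nu)=G_\varphi(\beta,\nu)+\beta F(\nu(O)) .
\end{equation}
We need the following version of this principle, which goes back to \cite{LP}.

\begin{lemma}\label{kac}
Let $\varphi$ be a local potential and set $\psi_\ell=\varphi+F(A_\ell O)$. Let $J\subseteq\R$ be compact and assume that $\widehat G\geq0$ on $J\times M$. Let $Y\subseteq J\times M$ be a compact set which projects onto $J$, such that $y$ is ergodic and $\widehat G(\beta,y)=0$ for all $(\beta,y)\in Y$. Then
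\begin{enumerate}
\item[a)] $p_{\psi_\ell}\to p_\varphi$ uniformly on $J$, and $G_{\psi_\ell}\to0$ uniformly on $Y$.
\item[b)] If $\ell_j\to\infty$, $(\beta_j,\nu_j)\to(\beta,\nu)$ in $J\times M$ and $G_{\psi_{\ell_j}}(\beta_j,\nu_j)\to0$, then $\nu$ is in the closed convex hull of $\{\nu'\in M:\ \widehat G(\beta,\nu')=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $\R^m$ into cubes $R$ of side length $1/\ell$. The points $A_\ell O(\overline v)$, $v\in\Sigma^\ell$, meet at most $C\ell^m$ of them, where $C$ is independent of $\ell$. Let $\mu\in M$ and give $v$ the distribution of $\xi_0\cdots\xi_{\ell-1}$ under $\mu$. Let $\lambda_R$ be the probability that $A_\ell O(\overline v)\in R$, and when $\lambda_R>0$ let $\mu_R$ be the conditional distribution of $v$ given this event. Concatenate independent words with distribution $\mu_R$ and average the resulting measure over $\ell$ consecutive shifts to obtain $\nu_R\in M$. Then $h(\nu_R)$ is $1/\ell$ times the Shannon entropy of $\mu_R$, and
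$$
\nu_R(f)=\int A_\ell f(\overline v)\,d\mu_R(v)+\mathcal O(1/\ell)
$$
for every local potential $f$. In particular, $\nu_R(O)$ is within $\mathcal O(1/\ell)$ of $R$. The probability measure $\lambda=\sum_R\lambda_R\delta_{\nu_R}$ on $M$ therefore satisfies
\begin{gather*}
h(\mu)\leq\int h\,d\lambda+\frac{\log(C\ell^m)}{\ell},\qquad
\mu(f)=\int\nu(f)\,d\lambda(\nu)+\mathcal O(1/\ell),\\
\mu(F(A_\ell O))=\int F(\nu(O))\,d\lambda(\nu)+o(1),
\end{gather*}
with error terms that are uniform in $\mu$. Consequently
\begin{equation}\label{lower}
p_\varphi(\beta)+\beta\mu(\psi_\ell)-h(\mu)\geq\int\widehat G(\beta,\nu)\,d\lambda(\nu)-o(1),
\end{equation}
uniformly in $\mu\in M$ and $\beta\in J$. It follows that $p_{\psi_\ell}\leq p_\varphi+o(1)$ uniformly on $J$.

Set $u_\ell(y)=\int|A_\ell O-y(O)|\,dy$. This is a continuous function of $y\in M$, which tends to $0$ when $y$ is ergodic. Cutting a window into blocks of length $n$ shows that $u_\ell\leq u_n+C'n/\ell$ for a constant $C'$. Hence $u_\ell\to0$ uniformly on every compact set of ergodic measures. It follows that $y(F(A_\ell O))\to F(y(O))$, and hence that $p_\varphi(\beta)+\beta y(\psi_\ell)-h(y)\to0$, uniformly on $Y$. Together with the upper bound on $p_{\psi_\ell}$ this proves a).

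To prove b), let $\lambda^j$ be the measure on $M$ obtained from $\nu_j$ and $\ell_j$, and let $\lambda$ be a weak* condensation point of these measures. Its barycenter is $\nu$. By a), (\ref{lower}) and lower semi-continuity, $\int\widehat G(\beta,\cdot)\,d\lambda=0$. Thus $\lambda$ is concentrated on the zeros of $\widehat G(\beta,\cdot)$.
\end{proof}

\section{Constructing potentials with a prescribed KMS bundle}

\subsection{The setting and the objective}

Fix a proper simplex bundle $(S,\pi)$ which satisfies condition 1) in Theorem \ref{main}, and a metric $d_S$ for the topology of $S$. Set
$$
K_N=\left\{\beta\in\R:\ \tfrac1N\leq|\beta|\leq N\right\}.
$$

\begin{defn}\label{approx}
An \emph{approximate realization} $(\iota,(\varphi_n))$ consists of a continuous map $\iota:S\to M$ which is affine on the fibers, and a sequence of local potentials $\varphi_n$, bounded in $\B$, such that
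\begin{enumerate}
\item[i)] $p_{\varphi_n}$ converges, uniformly on compact sets, to a differentiable and strictly convex function $p$, and
\item[ii)] $G_{\varphi_n}(\pi(x),\iota(x))\to0$ uniformly for $x$ in compact subsets of $S$.
\end{enumerate}
\end{defn}

For example, a non-degenerate local potential $\varphi$ gives an approximate realization with $\varphi_n=\varphi$ and $\iota(x)=\mu^\varphi_{\pi(x)}$. In general $\iota$ is not injective on the fibers, and $\varphi_n$ may have almost equilibrium states far from the range of $\iota$. We aim to show that both defects can be reduced by a small perturbation.

\begin{prop}\label{step}
Let $(\iota,(\varphi_n))$ be an approximate realization, and let $N\geq2$ and $\epsilon>0$. For every sufficiently large $n$ there are an approximate realization $(\iota',(\psi_\ell))$ and a $\delta>0$ such that the following hold for all $\ell$.
\begin{enumerate}
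\item[a)] $\|\psi_\ell-\varphi_n\|\leq\epsilon$.
\item[b)] $d(\iota'(x),\iota(x))\leq\epsilon$ when $\pi(x)\in K_N$.
\item[c)] $d(\iota'(x),\iota'(x'))\geq\delta$ when $\pi(x)=\pi(x')\in K_N$ and $d_S(x,x')\geq\epsilon$.
\item[d)] If $\beta\in K_{N-1}$ and $G_{\psi_\ell}(\beta,\nu)\leq\delta$, then $\nu$ has distance at most $\epsilon$ to $\conv\iota\left(\pi^{-1}([\beta-\epsilon,\beta+\epsilon])\right)$.
\end{enumerate}
\end{prop}

\subsection{Two technical lemmas}

Given an approximate realization we set $E=-p'$ and $s(\beta)=p(\beta)+\beta E(\beta)$. Both functions are continuous, $E$ is strictly decreasing and $s(0)=\log q$. Furthermore, $s$ is strictly decreasing on $[0,\infty[$. Indeed, for $0\leq\beta<\beta'$ strict convexity gives $s(\beta)-\beta E(\beta)=p(\beta)>s(\beta')-\beta E(\beta')$, and hence $s(\beta)>s(\beta')$. Note also that $\varphi_n$ is non-degenerate for all large $n$, because $p$ is not affine.

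\begin{lemma}\label{thermo}
Let $J\subseteq\R$ be compact and $\gamma>0$. There is an $\eta>0$ such that for all large $n$, all $\beta\in J$ and all $\nu\in M$,
$$
G_{\varphi_n}(\beta,\nu)\leq\eta\quad\Rightarrow\quad|\nu(\varphi_n)-E(\beta)|\leq\gamma\ \text{ and }\ |h(\nu)-s(\beta)|\leq\gamma .
$$
In particular, $E_{\varphi_n}\to E$ and $s_{\varphi_n}\to s$ uniformly on compact sets.
\end{lemma}
\begin{proof}
Assume that $n_j\to\infty$, $\beta_j\to\beta$, $G_{\varphi_{n_j}}(\beta_j,\nu_j)\to0$ and $\nu_j(\varphi_{n_j})\to e$. Then $h(\nu_j)\to p(\beta)+\beta e$. Taking the limit in $G_{\varphi_{n_j}}(t,\nu_j)\geq0$ gives $p(t)\geq p(\beta)-(t-\beta)e$ for all $t$. Hence $e=E(\beta)$ and $h(\nu_j)\to s(\beta)$. The lemma follows by compactness.
\end{proof}

The next lemma is the only place where we use that the fibers are simplexes.

\begin{lemma}\label{partition}
Let $K\subseteq\R$ be compact, let $f:S\to\R^m$ have coordinates in $\mathcal A(S,\pi)$, and let $r,\epsilon>0$. There are finitely many points $x_w\in\pi^{-1}(K)$ and non-negative functions $a_w\in\mathcal A(S,\pi)$ such that
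\begin{enumerate}
\item[$\bullet$] the support of $a_w$ is contained in $\{x:\ |\pi(x)-\pi(x_w)|<r\}$,
\item[$\bullet$] $\sum_wa_w\leq1$, with equality on $\pi^{-1}(K)$, and
\item[$\bullet$] $\left|f(x)-\sum_wa_w(x)f(x_w)\right|\leq\epsilon$ for $x\in\pi^{-1}(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\in K$ and $\Delta=\pi^{-1}(t)$. By a theorem of Lazar and Lindenstrauss, \cite{LL}, $\Delta$ is the inverse limit of a sequence of finite dimensional simplexes with surjective affine connecting maps. Approximate $f|_\Delta$ by an affine map which factors through one of these simplexes. Let $b_i$ be the barycentric coordinates of that simplex, considered as functions on $\Delta$, and let $x_i\in\Delta$ be points above its vertexes. If the approximation is close enough,
\begin{equation}\label{bi}
\Big|f-\sum_ib_if(x_i)\Big|<\epsilon
\end{equation}
on $\Delta$. The restrictions to $\Delta$ of the elements of $\mathcal A(S,\pi)$ separate points and include the constants, so they are dense among the continuous affine functions. After a small perturbation we may therefore assume that $b_i\in\mathcal A(S,\pi)$, that $\sum_ib_i=1$ on $S$ and that $b_i>0$ on $\Delta$. Since $\pi$ is proper, the positivity and (\ref{bi}) hold on $\pi^{-1}(U_t)$ for an open interval $U_t$ with $t\in U_t\subseteq\,]t-r,t+r[$. Cover $K$ by finitely many of the intervals $U_t$, and choose continuous functions $\chi_t\geq0$ with support in $U_t$ whose sum is at most $1$, and equal to $1$ on $K$. The products $(\chi_t\circ\pi)b_i$ have the required properties.
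\end{proof}

\subsection{The basic construction I: Adding a phase}

We now replace an almost equilibrium state $\iota(x)$ by a short curve $\beta\mapsto y_\beta$ of ergodic measures near it. The entropy of $y_\beta$ will be exactly that of the $\beta$-equilibrium state, but its energy is slightly too large. The function $C_\beta$ below removes the excess. Property 3) says that, although $C_\beta$ has a small Lipschitz constant, this does not lower the energy of any measure below what its entropy allows. The term $\tau g$ will serve later to keep different curves apart.

\begin{prop}\label{phase}
Let $(\iota,(\varphi_n))$ be an approximate realization, and let $N\geq2$, $k\in\N$ and $0<\epsilon<1$. There are $r\in\,]0,\frac1{2N}[$, $\tau_0>0$ and $n_0\in\N$ with the following property.

Let $\varphi=\varphi_n$ with $n\geq n_0$, let $g$ be a local potential with $\|g\|\leq1$, and set $O=(\varphi,g_1,\dots,g_k,g)$. Let $0<\tau\leq\tau_0$, and let $x\in S$ with $\beta_0=\pi(x)\in[\frac1N,N]$. There is then a continuous map $[\beta_0-r,\beta_0+r]\ni\beta\mapsto y_\beta\in M$ such that, for every $\beta$ in this interval:
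\begin{enumerate}
\item[1)] $y_\beta$ is the $1$-equilibrium state of $b\tau g+f$, for some $f$ in the span of $\varphi,g_1,\dots,g_k$ and some $b$ with $|b-\beta|<\beta/3$.
\item[2)] $h(y_\beta)=s_\varphi(\beta)$, $\ 0\leq y_\beta(\varphi)-E_\varphi(\beta)\leq\epsilon$ and $d_k(y_\beta,\iota(x))\leq\epsilon$.
\item[3)] Define $C_\beta:\R^{k+2}\to\R$ by
$$
C_\beta(u)=E_\varphi(\beta)-y_\beta(\varphi)+\epsilon\,|u-y_\beta(O)| .
$$
If $\nu\in M$ and $C_\beta(\nu(O))\leq0$, then $d_k(\nu,y_\beta)\leq\epsilon$ and $\nu(\varphi)<E_\varphi(0)$, and there is a $\beta'>0$ with $|\beta'-\beta_0|\leq\epsilon$ such that
$$
\nu(\varphi)+C_\beta(\nu(O))=E_\varphi(\beta')\quad\text{and}\quad h(\nu)\leq s_\varphi(\beta') .
$$
\end{enumerate}
\end{prop}
\begin{proof}
Set $\rho=\frac{\epsilon}{8N}$, $J=[\frac1{2N},N+1]$, $\nu_0=\iota(x)$ and $B=\sup_n\|\varphi_n\|$. We shall choose constants $\theta\leq\epsilon/4$, $\gamma$, $\tau_0\leq\theta$ and $r\leq\rho/2$ in this order, and increase $n_0$ finitely many times. None of these choices depends on $n$, $g$, $\tau$ or $x$. Set
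$$
V(\nu)=\nu(\varphi)+\tau\nu(g)+\theta d_k(\nu,\nu_0).
$$
For $|b-\beta_0|\leq\rho$ let $z_b$ be the unique minimizer of $bV-h$, cf. Lemma \ref{minimax}.

\emph{The curve.} By uniqueness and lower semi-continuity $z_b$ is continuous in $b$. The minimal value is also continuous in $b$, and hence so is $h(z_b)$. Observe that
\begin{equation}\label{constr}
h(\nu)\geq h(z_b)\quad\Rightarrow\quad V(\nu)\geq V(z_b).
\end{equation}
In particular, if $h(z_b)=h(z_{b'})$ then $V(z_b)=V(z_{b'})$, and so $z_b=z_{b'}$ by uniqueness.

Since $|V(\nu)-\nu(\varphi)|\leq3\theta$ for all $\nu$, we have $G_\varphi(b,z_b)\leq6\theta(N+1)$. The minimum of $s(t)-s(t+\rho/2)$ over $J$ is positive, so by Lemma \ref{thermo} we can choose $\theta$ and $n_0$ such that
$$
h(z_{\beta_0-\rho})>s_\varphi(\beta)>h(z_{\beta_0+\rho})\qquad\text{when }|\beta-\beta_0|\leq\rho/2 .
$$
For each such $\beta$ there is therefore exactly one measure $y_\beta$ of the form $z_b$ with $h(y_\beta)=s_\varphi(\beta)$. The map $\beta\mapsto y_\beta$ has a closed graph and is hence continuous. Since $|b-\beta|\leq2\rho<\beta/3$, property 1) follows from Lemma \ref{minimax}.

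\emph{Proof of 2).} Set $c=y_\beta(\varphi)-E_\varphi(\beta)$. Then $\beta c=G_\varphi(\beta,y_\beta)\geq0$. Let $\kappa>0$ be the minimum of $E(t)-E(t+\rho/2)$ over $J$, and set $\gamma=\min\{\epsilon^2,\theta\epsilon,\kappa\epsilon/4\}$. We claim that $\tau_0$, $r$ and $n_0$ can be chosen such that
\begin{equation}\label{small}
c+\theta d_k(y_\beta,\nu_0)\leq\gamma\qquad\text{when }|\beta-\beta_0|\leq r .
\end{equation}
Choose $t\in\,]0,1[$ and $\tau_0$ such that $2t(B+1)+2\tau_0\leq\gamma/2$, and set $\nu'=(1-t)\nu_0+t\mu_0$. By Definition \ref{approx} and Lemma \ref{thermo}, the numbers $h(\nu_0)-s_\varphi(\beta)$ and $\nu_0(\varphi)-E_\varphi(\beta)$ tend to $0$ as $n\to\infty$ and $r\to0$, uniformly in $x$ and $\beta$. Since $s(\beta_0)\leq s(\frac1N)<\log q$, we can therefore arrange that
$$
h(\nu')=(1-t)h(\nu_0)+t\log q\geq s_\varphi(\beta)\quad\text{and}\quad\nu_0(\varphi)-E_\varphi(\beta)\leq\gamma/2 .
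$$
Then (\ref{constr}) gives
$$
y_\beta(\varphi)-\tau+\theta d_k(y_\beta,\nu_0)\leq V(y_\beta)\leq V(\nu')\leq\nu_0(\varphi)+2t(B+1)+\tau,
$$
which proves (\ref{small}), and hence 2).

\emph{Proof of 3).} Increase $n_0$ such that $|E_\varphi-E|\leq\kappa/4$ on $[0,N+2]$. Write $y=y_\beta=z_b$ and $D=|\nu(O)-y(O)|$, and assume that $C_\beta(\nu(O))=\epsilon D-c\leq0$. Then $d_k(\nu,y)\leq D\leq\gamma/\epsilon\leq\epsilon$. Set $e=\nu(\varphi)+C_\beta(\nu(O))$, so that
$$
e-E_\varphi(\beta)=\nu(\varphi)-y(\varphi)+\epsilon D .
$$
Both $e$ and $\nu(\varphi)$ are within $2\gamma/\epsilon\leq\kappa/2$ of $E_\varphi(\beta)$, and hence both lie in $E_\varphi([\beta-\rho/2,\beta+\rho/2])$. Thus $\nu(\varphi)<E_\varphi(0)$, and $e=E_\varphi(\beta')$ for some $\beta'$ with $|\beta'-\beta_0|\leq\rho$.

We have $\beta'\geq\frac7{8N}$, so that $|b-\beta'|\leq2\rho\leq\frac27\epsilon\beta'$ and $b\theta\leq\frac9{28}\epsilon\beta'$. Hence $|b-\beta'|+b\theta\leq\epsilon\beta'$. Since $y$ minimizes $bV-h$ and $\tau\leq\theta$, we find that
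\begin{align*}
h(\nu)-h(y)&\leq b\left(V(\nu)-V(y)\right)\leq b\left(\nu(\varphi)-y(\varphi)\right)+b\theta D\\
&\leq\beta'\left(\nu(\varphi)-y(\varphi)+\epsilon D\right)=\beta'\left(e-E_\varphi(\beta)\right).
\end{align*}
As $h(y)=s_\varphi(\beta)$, it follows that
$$
h(\nu)\leq s_\varphi(\beta)-\beta'E_\varphi(\beta)+\beta'e\leq p_\varphi(\beta')+\beta'E_\varphi(\beta')=s_\varphi(\beta') . \qedhere
$$
\end{proof}

\subsection{The basic construction II: Making the phases coexist}

We now prove Proposition \ref{step}. Set $B=\sup_n\|\varphi_n\|$. It suffices to take $\epsilon<1$ and obtain a)--d) with $(10+4B)\epsilon$ in the place of $\epsilon$. Note that $G_{-\varphi}(-\beta,\nu)=G_\varphi(\beta,\nu)$. Hence $(\iota,(-\varphi_n))$ is an approximate realization for the bundle $(S,-\pi)$, and we use this symmetry to handle negative $\beta$.

\smallskip

\emph{The phases.} Choose $k$ such that $d\leq d_k+\epsilon$. Let $r$, $\tau_0$ and $n_0$ work in Proposition \ref{phase} for both $(\iota,(\varphi_n))$ and $(\iota,(-\varphi_n))$. Since $\mathcal A(S,\pi)$ separates the points of the compact set $\pi^{-1}(K_N)$, there are a finite tuple $f$ of elements from $\mathcal A(S,\pi)$ and an $\epsilon_1\in\,]0,\epsilon]$ such that
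\begin{equation}\label{sep}
|f(x)-f(x')|\leq2\epsilon_1\quad\Rightarrow\quad d_S(x,x')<\epsilon
\end{equation}
for $x,x'\in\pi^{-1}(K_N)$. We include in $f$ the functions $x\mapsto\iota(x)(g_i)$, $i\leq k$. Apply Lemma \ref{partition} to $K_N$, $f$, $r$ and $\epsilon_1$ to get points $x_w$ and functions $a_w$, $w=1,\dots,m$. Set $\beta_w=\pi(x_w)$ and $J_w=[\beta_w-r,\beta_w+r]$.

Let $n\geq n_0$ be so large that $\varphi=\varphi_n$ is non-degenerate, and write $\mu_\beta=\mu^\varphi_\beta$. Since $M$ is infinite dimensional there is a local potential $g$ with $\|g\|\leq1$ which, as a function on $M$, is not in the span of $1,\varphi,g_1,\dots,g_k$. Set $O=(\varphi,g_1,\dots,g_k,g)$. For each $w$ we apply Proposition \ref{phase} to $x_w$ with $\tau=2^{-w}\tau_0$, using $-\varphi$ when $\beta_w<0$. This gives continuous curves $y_{w,\beta}$, $\beta\in J_w$, of ergodic measures, and functions $C_{w,\beta}$. We claim that
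\begin{equation}\label{distinct}
y_{w,\beta}\neq y_{w',\beta}\qquad\text{when }w\neq w'\text{ and }\beta\in J_w\cap J_{w'} .
\end{equation}
Indeed, if the two measures were equal it would follow from 1) in Proposition \ref{phase}, (E2) and the choice of $g$ that $2^{-w}b=2^{-w'}b'$, for two numbers $b,b'$ whose distances to $|\beta|$ are less than $|\beta|/3$. This is impossible since $\frac12<b/b'<2$.

\smallskip

\emph{The mean field function.} For $e\in\R$ set
$$
\chi(e)=\epsilon\min\left\{1,\ \dist\left(e,\ \R\backslash E_\varphi([\tfrac1N,N])\right)\right\}.
$$
Let $u_0$ denote the first coordinate of $u\in\R^{k+2}$ and set
$$
F^+(u)=\min\Big(\{\chi(u_0)\}\cup\{C_{w,\beta}(u):\ \beta_w>0,\ \beta\in J_w\}\Big).
$$
The minimum is attained by compactness. The function $F^+$ is $\epsilon$-Lipschitz and $|F^+|\leq\epsilon$. By 3) in Proposition \ref{phase}, $F^+(\nu(O))=0$ when $\nu(\varphi)\geq E_\varphi(0)$. Let $F^-$ be the function obtained in the same way from $-\varphi$ and the indices with $\beta_w<0$, composed with the change of sign of $u_0$. Then $F^-(\nu(O))=0$ when $\nu(\varphi)\leq E_\varphi(0)$. Set $F=F^+-F^-$ and define $\widehat G$ by (\ref{mf}).

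\begin{lemma}\label{zeros}
The functional $\widehat G$ has the following properties.
\begin{enumerate}
\item[i)] $\widehat G\geq0$ on $\R\times M$.
\item[ii)] If $t\in K_{N-1}$ and $\widehat G(t,\nu)=0$, there is a $w$ such that $|t-\beta_w|\leq\epsilon$ and $d(\nu,\iota(x_w))\leq3\epsilon$.
\item[iii)] $\widehat G(\beta,y_{w,\beta})=0$ for $\beta\in J_w$, and $\widehat G(\beta,\mu_\beta)=0$ when $\beta$ is not in the interior of $K_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For i) and ii) we may assume by symmetry that $\nu(\varphi)\leq E_\varphi(0)$, so that $F(\nu(O))=F^+(\nu(O))$. Set $e=\nu(\varphi)+F(\nu(O))$. Then $\widehat G(t,\nu)=p_\varphi(t)+te-h(\nu)$.

Assume first that $F(\nu(O))=C_{w,\beta}(\nu(O))\leq0$ for some $w$ with $\beta_w>0$ and some $\beta\in J_w$. With $\beta'$ as in 3) of Proposition \ref{phase},
$$
\widehat G(t,\nu)\geq p_\varphi(t)+tE_\varphi(\beta')-s_\varphi(\beta')=G_\varphi(t,\mu_{\beta'})\geq0
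$$
for all $t\in\R$, and equality can only hold when $t=\beta'$. Since $|\beta'-\beta_w|\leq\epsilon$ and $d_k(\nu,\iota(x_w))\leq2\epsilon$, both i) and ii) hold in this case.

In the remaining case either $F(\nu(O))>0$ or $F(\nu(O))=\chi(\nu(\varphi))=0$, and we have $e\leq\nu(\varphi)+\chi(\nu(\varphi))\leq E_\varphi(0)$. For $t<0$ it follows that
$$
\widehat G(t,\nu)\geq p_\varphi(t)+tE_\varphi(0)-\log q=G_\varphi(t,\mu_0)>0 .
$$
For $t\geq0$ both terms in $\widehat G(t,\nu)=G_\varphi(t,\nu)+tF(\nu(O))$ are non-negative. If $t>0$ and both vanish, then $\nu=\mu_t$ and $\chi(E_\varphi(t))=0$, so that $t\notin K_{N-1}$. This proves i) and ii).

For iii) we may assume that $\beta>0$, the case $\beta=0$ being trivial. For $y=y_{w,\beta}$ we have $G_\varphi(\beta,y)=\beta(y(\varphi)-E_\varphi(\beta))$ and $F(y(O))\leq C_{w,\beta}(y(O))=E_\varphi(\beta)-y(\varphi)$. Thus $\widehat G(\beta,y)\leq0$. When $\beta\notin\,]\frac1N,N[$ we have $\widehat G(\beta,\mu_\beta)=\beta F^+(\mu_\beta(O))\leq\beta\chi(E_\varphi(\beta))=0$. In both cases equality follows from i).
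\end{proof}

\emph{The new approximate realization.} Set $\psi_\ell=\varphi+F(A_\ell O)$ and
$$
\iota'(x)=\sum_wa_w(x)\,y_{w,\pi(x)}+\Big(1-\sum_wa_w(x)\Big)\mu_{\pi(x)} .
$$
The map $\iota'$ is continuous, and affine on the fibers. By Lemma \ref{norm},
$$
\|\psi_\ell-\varphi\|\leq2\epsilon+4\epsilon(B+2),
$$
which is a). For $T\geq N+1$ let $Y_T$ be the set of all pairs $(\beta,y_{w,\beta})$ together with the pairs $(\beta,\mu_\beta)$ for which $|\beta|\leq T$ and $\beta$ is not in the interior of $K_N$. By Lemma \ref{zeros} the assumptions of Lemma \ref{kac} hold with $J=[-T,T]$ and $Y=Y_T$. Hence $p_{\psi_\ell}\to p_\varphi$ uniformly on compact sets, and $p_\varphi$ is differentiable and strictly convex. When $|\pi(x)|\leq T$ the measure $\iota'(x)$ is a convex combination of measures $y$ with $(\pi(x),y)\in Y_T$, so ii) in Definition \ref{approx} also holds. Thus $(\iota',(\psi_\ell))$ is an approximate realization.

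For $\pi(x)\in K_N$, both $\iota'(x)$ and $\iota(x)$ are within $\epsilon$ of $\sum_wa_w(x)\iota(x_w)$ with respect to $d_k$. Hence $d(\iota'(x),\iota(x))\leq3\epsilon$, which is b).

Assume that $\pi(x)=\pi(x')\in K_N$ and $\iota'(x)=\iota'(x')$. Distinct ergodic measures are linearly independent, so (\ref{distinct}) implies that $a_w(x)=a_w(x')$ for all $w$. Then $|f(x)-f(x')|\leq2\epsilon_1$, and $d_S(x,x')<\epsilon$ by (\ref{sep}). By compactness c) holds for all sufficiently small $\delta$.

Finally, we claim that d) holds, with $4\epsilon$ in the place of $\epsilon$, when $\delta$ is small and $\ell$ is large. If not, there are counterexamples $(\beta_j,\nu_j)$ in $K_{N-1}\times M$ which converge to a pair $(\beta,\nu)$, such that $G_{\psi_{\ell_j}}(\beta_j,\nu_j)\to0$ for a sequence $\ell_j\to\infty$. By b) in Lemma \ref{kac} and ii) in Lemma \ref{zeros}, $\nu$ is within $3\epsilon$ of $\conv\{\iota(x_w):\ |\beta_w-\beta|\leq\epsilon\}$. This contradicts the choice of $(\beta_j,\nu_j)$ when $j$ is large. We discard finitely many of the $\psi_\ell$, and the proof of Proposition \ref{step} is complete. \qed

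\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{limit}

Let $\varphi^0$ be a non-degenerate local potential and let $\epsilon_2>0$. Such potentials are dense in $\B$ by Lemma \ref{dense}, so it suffices to realize $(S,\pi)$ by a potential within $2\epsilon_2$ of $\varphi^0$. Let $(\iota_1,(\varphi_{1,n}))$ be the approximate realization given by $\varphi^0$.

Assume that $N\geq2$ and that $(\iota_{N-1},(\varphi_{N-1,n}))$ and $\epsilon_N$ have been defined. Choose $n$ so large that Proposition \ref{step} applies with $N$ and $\epsilon_N$, and such that the potential $\varphi^N=\varphi_{N-1,n}$ satisfies
\begin{equation}\label{near}
G_{\varphi^N}(\pi(x),\iota_{N-1}(x))\leq\tfrac1N\qquad\text{when }\pi(x)\in K_N .
\end{equation}
The proposition gives $(\iota_N,(\varphi_{N,n}))$ and $\delta_N>0$. Set $\epsilon_{N+1}=\min\{\epsilon_N/2,\ \delta_N/(8N)\}$ and continue. Then
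\begin{equation}\label{tail}
\sum_{j>N}\epsilon_j\leq\frac{\delta_N}{4N} .
\end{equation}
By a) we have $\|\varphi^{N+1}-\varphi^N\|\leq\epsilon_N$, so $\varphi=\lim_N\varphi^N$ exists in $\B$, and $\|\varphi-\varphi^0\|\leq2\epsilon_2$ since $\varphi^2=\varphi^0$. By b) the maps $\iota_N$ converge uniformly on each $\pi^{-1}(K_j)$ to a continuous map $\iota:S\backslash\pi^{-1}(0)\to M$ which is affine on the fibers. Fix $\beta\neq0$.

It follows from (\ref{near}) and lower semi-continuity that $\iota(x)$ is a $\beta$-equilibrium state for $\varphi$ when $\pi(x)=\beta$. If $x\neq x'$ are in $\pi^{-1}(\beta)$, choose $N$ such that $\beta\in K_N$ and $d_S(x,x')\geq\epsilon_N$. By b), c) and (\ref{tail}) we have $d(\iota(x),\iota(x'))\geq\delta_N/2$. Thus $\iota$ is injective on $\pi^{-1}(\beta)$.

Let $\nu$ be a $\beta$-equilibrium state for $\varphi$. When $\beta\in K_{N-1}$ it follows from (\ref{tail}) that
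$$
G_{\varphi^{N+1}}(\beta,\nu)\leq2N\|\varphi-\varphi^{N+1}\|\leq\delta_N .
$$
Since $\varphi^{N+1}$ is one of the potentials $\varphi_{N,n}$, it follows from d) that $\nu$ is within $\epsilon_N$ of $\conv\iota_{N-1}(\pi^{-1}([\beta-\epsilon_N,\beta+\epsilon_N]))$. Letting $N\to\infty$ we see that $\nu$ is in the closed convex hull of $\iota(\pi^{-1}(U))$ for every neighborhood $U$ of $\beta$ in $\R\backslash\{0\}$. Because $\pi$ is proper, any closed convex neighborhood of the compact convex set $\iota(\pi^{-1}(\beta))$ contains $\iota(\pi^{-1}(U))$ when $U$ is small. Hence $\nu\in\iota(\pi^{-1}(\beta))$.

Extend $\iota$ to $S$ by sending the point in $\pi^{-1}(0)$ to $\mu_0$. The extension is continuous, since a limit of $\beta_j$-equilibrium states with $\beta_j\to0$ is a $0$-equilibrium state and hence equal to $\mu_0$. Now $x\mapsto(\pi(x),\iota(x))$ is a continuous and proper bijection from $S$ onto the bundle of equilibrium states for $\varphi$, and it is affine on the fibers. It is therefore an isomorphism of bundles. By Proposition \ref{equiv} its range is the KMS bundle of $\alpha^\varphi$. This proves Theorem \ref{main}. \qed

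\smallskip

For the first item in Corollary \ref{cor}, let $e_1,e_2,\dots$ be the standard basis in $\ell^2$ and set $f_i(t)=2^{-i}\min\{1,\dist(t,\overline{I_i}\backslash I_i)\}$, with $\dist(t,\emptyset)=\infty$. The set
$$
Z=(\R\times\{0\})\cup\bigcup_i\left\{(t,f_i(t)e_i):\ t\in I_i\right\}
$$
is a closed subset of $\R\times C$, where $C$ is the compact set $\{se_i:\ 0\leq s\leq2^{-i},\ i\in\N\}$. The pairs $(t,m)$, where $m$ is a Borel probability measure on $\{z:\ (t,z)\in Z\}$, form a proper simplex bundle. It satisfies condition 1) in Theorem \ref{main}, and its fiber over $t$ has $1+\#\{i:\ t\in I_i\}$ extreme points. For the second item, apply Theorem \ref{main} to the KMS bundle of the flow in Theorem 1.1 of \cite{Th3}. \qed

\section{Summable interactions}

In this section we prove Theorem \ref{second}. With only one temperature to consider we can replace the functions $C_\beta$ by polynomials. For a local potential $\varphi$ set
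$$
|\varphi|_\Gamma=\inf\sum_j(\#\Lambda_j)\,\Gamma(\#\Lambda_j)\,\|f_j\|_\infty ,
$$
where the infimum is over all ways of writing $\varphi$ as a finite sum of functions $f_j$, with $f_j$ depending only on the coordinates in a finite non-empty set $\Lambda_j\subseteq\{0,1,2,\dots\}$.

Let $F$ be a polynomial. A monomial in $A_\ell O_1,\dots,A_\ell O_m$ is an average of products of translates of the $O_i$, and the number of coordinates on which each product depends is bounded independently of $\ell$. Together with Lemma \ref{norm} this shows that
\begin{equation}\label{poly}
\|F(A_\ell O)\|+|F(A_\ell O)|_\Gamma\leq C\,\|F\|_{\mathrm{coef}},
\end{equation}
where $\|F\|_{\mathrm{coef}}$ is the largest absolute value of a coefficient in $F$, and $C$ depends only on $O$, $\Gamma$ and a bound for the degree of $F$.

Observe also that when $\varphi$ is local and $F$ is a polynomial, every minimizer $y$ of $\widehat G(1,\cdot)$ is ergodic. Indeed, since $h$ is affine, differentiation along the segments that start at $y$ shows that $y$ is the $1$-equilibrium state of the local potential $\varphi+\sum_i\partial_iF(y(O))\,O_i$.

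\subsection{The basic construction III: Polynomial wells}

Fix a metric $d_\Delta$ on $\Delta$. An \emph{approximate realization of $\Delta$} is a continuous affine map $\iota:\Delta\to M$, two distinct measures $\kappa_1,\kappa_2\in M$ and a sequence of local potentials $\varphi_n$, such that $G_{\varphi_n}(1,\cdot)\to0$ uniformly on $\iota(\Delta)\cup\{\kappa_1,\kappa_2\}$.

The Curie--Weiss model provides one. Take two letters $a\neq b$ in $\Sigma$, and let $O=1_{\{\xi_0=a\}}-1_{\{\xi_0=b\}}$, $\varphi=0$ and $F(u)=c-qu^2$, with $c$ chosen such that $\min\widehat G(1,\cdot)=0$. We have $\widehat G(1,\nu)\geq c$ when $\nu(O)=0$, while the Dirac measure at $\cdots aaa\cdots$ gives a smaller value. A minimizer $\kappa_1$ is therefore different from the minimizer $\kappa_2$ obtained by interchanging $a$ and $b$. By Lemma \ref{kac} we can take $\varphi_n=F(A_nO)$ and let $\iota$ be constant equal to $\kappa_1$.

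\begin{prop}\label{step2}
Let $(\iota,\kappa_1,\kappa_2,(\varphi_n))$ be an approximate realization of $\Delta$, and let $\epsilon>0$. For every sufficiently large $n$ there are an approximate realization $(\iota',\kappa'_1,\kappa'_2,(\psi_\ell))$ of $\Delta$ and a $\delta>0$ such that the following hold for all $\ell$.
\begin{enumerate}
\item[a)] $\|\psi_\ell-\varphi_n\|+|\psi_\ell-\varphi_n|_\Gamma\leq\epsilon$.
\item[b)] $d(\iota'(x),\iota(x))\leq\epsilon$ for all $x\in\Delta$.
\item[c)] $d(\iota'(x),\iota'(x'))\geq\delta$ when $d_\Delta(x,x')\geq\epsilon$.
\item[d)] If $G_{\psi_\ell}(1,\nu)\leq\delta$, then $\nu$ has distance at most $\epsilon$ to $\iota(\Delta)$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to obtain a)--d) with $5\epsilon$ in the place of $\epsilon$. Apply Lemma \ref{partition} to the bundle $\Delta\times\R$, with $K$ a point and $f$ chosen as in the proof of Proposition \ref{step}. This gives points $x_1,\dots,x_m\in\Delta$ and non-negative continuous affine functions $a_w$ with sum $1$, such that
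$$
d\Big(\iota(x),\sum_wa_w(x)\iota(x_w)\Big)\leq2\epsilon,
$$
and such that $d_\Delta(x,x')<\epsilon$ whenever $a_w(x)=a_w(x')$ for all $w$. By adding a zero function we may assume that $m\geq2$.

For each $w$, one of $\kappa_1,\kappa_2$ is different from $\iota(x_w)$. Moving $\iota(x_w)$ slightly towards it, we obtain mutually distinct measures $\nu_w$ such that $d(\nu_w,\iota(x_w))\leq\epsilon$ and $G_{\varphi_n}(1,\nu_w)\to0$. Let $O=(g_1,\dots,g_k)$, where $k$ is so large that $d\leq d_k+\epsilon$ and the points $u^w=\nu_w(O)$ are distinct. Set
$$
P(u)=\prod_{w=1}^m\sum_{i=1}^k(u_i-u^w_i)^2,
$$
and choose polynomials $P_w$ with $P_w(u^w)=1$ and $P_w(u^{w'})=0$ for $w'\neq w$. Let $U_w$ be disjoint compact neighborhoods of the points $u^w$, of diameter at most $\epsilon$, such that $\sum_{w'}|P_{w'}(u)-P_{w'}(u^w)|\leq\frac12$ for $u\in U_w$. For $\theta,\gamma>0$ and $c\in[-\gamma,\gamma]^m$ set
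$$
F_c=\theta P+\sum_wc_wP_w .
$$
Choose first $\theta$ and then $\gamma$ so small that, for all $c$, the right hand side of (\ref{poly}) is at most $\epsilon$ for $F=F_c$, and $F_c(\nu(O))>0$ whenever $\nu\in M$ and $\nu(O)\notin\bigcup_wU_w$.

Let $\varphi=\varphi_n$, where $n$ is so large that $G_\varphi(1,\nu_w)<\gamma$ for all $w$, and set
$$
v_w(c)=\min\left\{G_\varphi(1,\nu)+F_c(\nu(O)):\ \nu\in M,\ \nu(O)\in U_w\right\}.
$$
This is a continuous function of $c$. When $c_w=\gamma$ we have $v_w(c)\geq\gamma/2>0$, and when $c_w=-\gamma$ we have $v_w(c)\leq G_\varphi(1,\nu_w)-\gamma<0$. By the Poincar\'e--Miranda theorem there is a $c$ such that $v_w(c)=0$ for all $w$. With $F=F_c$ it follows that $\widehat G(1,\cdot)\geq0$, that each zero $\nu$ of $\widehat G(1,\cdot)$ satisfies $\nu(O)\in U_w$ for some $w$, and that for each $w$ there is a zero $y_w$ with $y_w(O)\in U_w$. The $y_w$ are distinct, and they are ergodic by the observation above. Set
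$$
\psi_\ell=\varphi+F(A_\ell O),\qquad\iota'(x)=\sum_wa_w(x)y_w,\qquad\kappa_1'=y_1,\qquad\kappa_2'=y_2 .
$$
By Lemma \ref{kac}, applied with $J=\{1\}$, this is an approximate realization of $\Delta$. Property a) holds by the choice of $\theta$ and $\gamma$. A measure $\nu$ with $\nu(O)\in U_w$ satisfies $d(\nu,\iota(x_w))\leq3\epsilon$. This gives b), and in view of b) in Lemma \ref{kac} it gives d) for small $\delta$, once finitely many of the $\psi_\ell$ are discarded. Finally, c) follows by compactness from the linear independence of the $y_w$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

Starting from the Curie--Weiss realization, we repeat the recursion in Section \ref{limit} at the single value $\beta=1$, using Proposition \ref{step2} instead of Proposition \ref{step}. The same argument gives local potentials $\varphi^N$ with
$$
\sum_N\left(\|\varphi^{N+1}-\varphi^N\|+|\varphi^{N+1}-\varphi^N|_\Gamma\right)<\infty,
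$$
and an affine homeomorphism from $\Delta$ onto the set of $1$-equilibrium states for $\varphi=\lim_N\varphi^N\in\B$. By Proposition \ref{equiv} this is the simplex of $1$-KMS states for $\alpha^\varphi$, and all KMS states for $\alpha^\varphi$ are translation invariant.

By the definition of $|\cdot|_\Gamma$ we can write $\varphi=\sum_jf_j$, where $f_j$ depends only on the coordinates in a finite set $\Lambda_j$ and $\sum_j(\#\Lambda_j)\Gamma(\#\Lambda_j)\|f_j\|_\infty<\infty$. Let $\Phi_\Lambda$ be the sum of the functions $f_j\circ\sigma^i$ for which $\Lambda_j+i=\Lambda$. This is a translation invariant interaction with the stated summability property. Since $\sum_\Lambda(\Phi_\Lambda(\xi)-\Phi_\Lambda(\eta))=c_\varphi(\xi,\eta)$ when $\xi$ and $\eta$ differ in finitely many coordinates, the flow it defines on $\mathfrak A$ is $\alpha^\varphi$. \qed

\end{document}
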